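# Orthogonal polynomials for arbitrary weights on a $q$-lattice and their completion to an orthogonal basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccoli, Koelink and Koornwinder used big $q$-Bessel functions to complete the $q$-Laguerre polynomials to an orthogonal basis for one particular weight on $cq^{\mathbb Z}$. We construct analogues of these functions, by an explicit series, for every measure with finite moments whose support is lacunary at infinity, and we determine the exact codimension of the resulting orthogonal system. It is zero for all log-concave and all semiclassical weights on $cq^{\mathbb Z}$, but not for all weights. Whenever it is finite we give the missing functions. This yields an explicit orthogonal basis for every orthogonality measure of the $q$-Laguerre polynomials on $cq^{\mathbb Z}$.

## 1. Introduction

We consider two questions. Which functions replace the big $q$-Bessel functions when the $q$-Laguerre weight on $cq^{\mathbb Z}$ is replaced by an arbitrary weight? And for which weights do these functions, together with the orthogonal polynomials, form a basis?

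For $\alpha>-1$ and $c>0$, Moak's $q$-Laguerre polynomials [14] are orthogonal for the measure $\mu^{(\alpha;c)}$ with mass $q^{k(\alpha+1)}/(-cq^k;q)_\infty$ at $cq^k$, $k\in\mathbb Z$. Ciccoli, Koelink and Koornwinder [10, Thm. 4.1] showed that adjoining certain entire functions $M_p^{(\alpha;c)}$, $p\in\mathbb Z$, gives an orthogonal basis of $L^2(\mu^{(\alpha;c)})$. There are results of the same kind for the continuous dual $q^{-1}$-Hahn [13], Stieltjes–Wigert [8], symmetric Al-Salam–Chihara [9] and $q$-Meixner polynomials [2], [12]. They rest on a second order $q$-difference operator or on basic hypergeometric identities, and so they need a special weight. In particular, they do not cover the other orthogonality measures for the $q$-Laguerre polynomials on $cq^{\mathbb Z}$, which are constructed in [10, §4] by Berg's method [3].

We assume only that the measure has finite moments and that its support is lacunary outside a compact set. After some estimates in §2, we construct in §3 an orthogonal system of entire functions $M_{S,n}$, where $S$ is a set of mass points and $n\in\mathbb Z$. The empty set gives the orthogonal polynomials, and the set of all large mass points gives the analogues of the big $q$-Bessel functions. The formula extends Heine's integral [15, §2.2] to infinitely many particles, by means of the particle–hole duality known for finite sets from de Boor and Saff [4] and Borodin [6].

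The main result is Theorem 4.1. It gives the codimension of the span of these two families in terms of the convergence of elementary series, and hence a necessary and sufficient condition for completeness. If the codimension is finite, one further set $S$ supplies the missing functions.

In §5 we deduce completeness for a weight $w$ on $cq^{\mathbb Z}$ if $w(qx)w(x/q)/w(x)^2$ is at most $1$ for all large $x$, or at least $q^2$ for all large $x$. Both constants are sharp. We also show that some condition is needed even if all the $M_{S,n}$ are used. In §6 we recover the theorem of [10], and we treat all orthogonality measures for the $q$-Laguerre polynomials on $cq^{\mathbb Z}$. Measures that are not lacunary, such as Moak's absolutely continuous one, are outside our scope.

The methods owe several ideas to the theory of weighted approximation. Borichev and Sodin [5], following de Branges, decide whether the polynomials alone are dense for a discrete measure by testing canonical products over subsets of the support. Our criterion is a two-sided version of theirs. The function $\Theta$ of §2 is modelled on the proof of de Branges' ordering theorem [7], and the $M_{S,n}$ can be viewed as the one-dimensional steps in a chain of de Branges spaces. Abakumov, Baranov and Belov [1] attach ordered subsets of the support to such a chain by locating zeros, as we do in §3. They treat chains in which every member has an immediate predecessor, which fails for the closure of the polynomials. No results from [1], [5] or [7] are used in the proofs.

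*Notation.* We take $0<q<1$, and $q$-shifted factorials are as in [11]. The space $L^2(\mu)$ is real, and $\mathcal P$ denotes the polynomials. The letter $C$ denotes varying positive constants, and $u\asymp v$ means $C^{-1}v\le u\le Cv$. A function *grows fast* if its quotient by every power of $|z|$ tends to infinity in modulus.

## 2. Canonical products and Cauchy transforms

Let $\mu$ be a positive measure on $\mathbb R$ with finite moments of all orders. We call $\mu$ *lacunary* if, for some $r_0\ge1$ and $0<\delta<1$, the set $T=\operatorname{supp}\mu\setminus[-r_0,r_0]$ is infinite and
$$|x-t|\ge\delta|t|\qquad(t\in T,\ x\in\operatorname{supp}\mu,\ x\ne t).$$
We assume this throughout. On the compact set $K=\operatorname{supp}\mu\setminus T$, which may be empty, $\mu$ is arbitrary. Put $w(t)=\mu(\{t\})$, and for $S\subseteq T$ put
$$F_S(z)=\prod_{s\in S}\Bigl(1-\frac zs\Bigr),\qquad N_S(z)=\prod_{s\in S,\ |s|<|z|}\Bigl|\frac zs\Bigr|,\qquad h_S(t)=w(t)N_S(t)^2. \tag{2.1}$$
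Adding a point to $S$ multiplies $N_S(z)$ by a constant times $|z|$ for large $z$. So $N_S$ grows fast exactly when $S$ is infinite.

The discs $D_t=\{|z-t|<\delta|t|/4\}$, $t\in T$, have disjoint closures. Put $\Omega_S=\mathbb C\setminus\bigcup_{s\in S}D_s$ and $\Omega=\Omega_T$. *Unless stated otherwise, asymptotic relations in $z$ refer to $z\to\infty$ in $\Omega$.* The number of points of $T$ in an annulus $r\le|z|\le2r$ is bounded. Hence $\log N_T(z)=O(\log^2|z|)$, and
$$|F_S(z)|\asymp N_S(z)\quad(z\in\Omega_S),\qquad |tF_S'(t)|\asymp N_S(t)\quad(t\in S). \tag{2.2}$$

For $g\in L^1(\mu)$ let $\hat g(z)=\int g(x)(z-x)^{-1}d\mu(x)$. For large $z\in\Omega$ and $x\in\operatorname{supp}\mu$ we have $|z-x|\asymp|z|+|x|$. So $z\hat g(z)\to\int g\,d\mu$ by dominated convergence. If $f$ is entire and $f,g\in L^2(\mu)$, then
$$f\hat g=\Theta_{f,g}+\widehat{fg},\qquad \Theta_{f,g}(z)=\int\frac{f(z)-f(x)}{z-x}\,g(x)\,d\mu(x), \tag{2.3}$$
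and $\Theta_{f,g}$ is entire.

**Lemma 2.1.** (i) *Let $u$ be meromorphic in $\mathbb C$ with simple poles $x\in\operatorname{supp}\mu$ and residues $c_x$, where $\sum|c_x|/(1+|x|)<\infty$. If $u\to0$, then $u(z)=\sum c_x/(z-x)$.*

(ii) *If $f\hat g\to0$ in (2.3), then $\Theta_{f,g}=0$ and $\langle f,g\rangle=\lim zf(z)\hat g(z)$.*

*Proof.* An entire function that tends to $0$ in $\Omega$ vanishes, by the maximum principle in the discs $D_t$ and Liouville's theorem. Apply this to $u-\sum c_x/(z-x)$ and to $\Theta_{f,g}$. ∎

Let $\mathcal G$ be the class of functions $G\not\equiv0$ that are holomorphic and satisfy $\log|G(z)|\le C\log^2|z|$ for all large $z$. Such a function factorises as
$$G(z)=z^m\chi(z)\prod_j(1-z/\zeta_j), \tag{2.4}$$
where $m\in\mathbb Z$, $\chi$ is holomorphic and non-zero at $\infty$, and $\#\{j:|\zeta_j|\le r\}=O(\log r)$. Indeed, after division by a Weierstrass product and a power of $z$, the function $G$ has a holomorphic logarithm for large $z$. Splitting its Laurent series gives $G=z^m\chi\Phi$ with $\Phi$ entire. Now apply the theorems of Jensen and Hadamard to $\Phi$.

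We call $G$ *small* if $G=O(|z|^{-m}N_T)$ for every $m$. For $0\ne g\in L^2(\mu)$ we have
$$G=F_T\hat g\in\mathcal G,\qquad G(t)=F_T'(t)w(t)g(t)\quad(t\in T). \tag{2.5}$$
This $G$ is small if $g\perp\mathcal P$, since then $z^m\hat g=\widehat{x^mg}$.

In the next lemma $N_Y$ is defined as in (2.1), with multiplicities.

**Lemma 2.2.** *For $G\in\mathcal G$ there are a set $Z\subseteq T$ and a subsequence $Y$ of $(\zeta_j)$ such that, for all large $z\in\mathbb C$ and all large $t\in T\setminus Z$,*
$$|G(z)|\le|z|^CN_Z(z)N_Y(z),\qquad |G(t)|\ge|t|^{-C}N_Z(t)N_Y(t).$$
*If $Z$ and $Y$ are finite, then $G$ is meromorphic at $\infty$. If $G$ is small, then $T\setminus Z$ is infinite. In particular, a small $G$ that is polynomially bounded on $T$ is meromorphic at $\infty$.*

*Proof.* Let $Z$ consist of those $t$ for which $D_t$ contains some $\zeta_j$. Select one $\zeta_j$ in each of these discs, and let $Y$ consist of all the others.

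The products $N_Z(z)$, $N_Y(z)$ and $N(z)=\prod_j\max(1,|z/\zeta_j|)$ have $O(\log|z|)$ factors different from $1$. So $N=|z|^{O(1)}N_ZN_Y$. For the same reason these products, and all $N_S$, vary by at most a factor $|t|^C$ on $\overline{D_t}$.

In (2.4) the factors with $|\zeta_j|>2|z|$ contribute $|z|^{O(1)}$, because the sum of $|z/\zeta_j|$ over these $j$ is $O(\log|z|)$. Each of the remaining $O(\log|z|)$ factors has modulus at most $2\max(1,|z/\zeta_j|)$. If $z\in T\setminus Z$, its modulus is at least $\frac\delta8\max(1,|z/\zeta_j|)$. This gives both inequalities.

If $Z$ and $Y$ are finite, so is the product in (2.4). If $G$ is small, the estimates $G=O(|z|^{-m}N_T)$ extend to the discs by the maximum principle. Jensen's formula gives $\max_{|z|=r}|G|\ge r^{-C}N_Z(r)$. Hence $N_T/N_Z$ grows fast, and $T\setminus Z$ is infinite. ∎

## 3. The orthogonality relations

Let $S\subseteq T$ and $n\in\mathbb Z$. We call $(S,n)$ *admissible* if $-\#S\le n<\#(\operatorname{supp}\mu\setminus S)$ and
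$$\sum_{t\in S}\frac1{t^{2n}h_S(t)}+\sum_{t\in T\setminus S}t^{2n}h_S(t)<\infty. \tag{3.1}$$
Two pairs $(S,n)$ and $(S',n')$ are *equivalent* if $S\triangle S'$ is finite and $n+\#(S\setminus S')=n'+\#(S'\setminus S)$. Admissibility depends only on the equivalence class.

Fix an admissible pair, and introduce the measures
$$\rho=F_S^2\,\mu,\qquad \nu=\sum_{s\in S}\frac{\delta_s}{w(s)F_S'(s)^2}.$$
By (2.2), condition (3.1) says that $\int(1+|x|)^{2n}d\rho$ and $\int|y|^{-2n-2}d\nu$ are finite. For $x=(x_1,\dots,x_i)$ and $y=(y_1,\dots,y_j)$ put
$$\Delta(x;y)=\frac{\prod_{k<l}(x_k-x_l)\prod_{k<l}(y_k-y_l)}{\prod_{k,l}(x_k-y_l)},\qquad R(z)=R_{x,y}(z)=\frac{\prod_k(z-x_k)}{\prod_l(z-y_l)}.$$
For a function $\Phi$ of such configurations write
$$[\Phi]_m=\sum_{i,j\ge0,\ i-j=m}\frac1{i!\,j!}\iint\Phi(x,y)\,\Delta(x;y)^2\,d\rho^i(x)\,d\nu^j(y).$$
Configurations with a repeated entry have $\Delta=0$ and are omitted. We define
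$$\tau_{S,m}=[1]_m,\qquad M_{S,n}(z)=[F_S(z)R(z)]_n. \tag{3.2}$$
For $S=\emptyset$ this is Heine's formula for the orthogonal polynomial of degree $n$.

**Proposition 3.1.** *For admissible $(S,n)$ the numbers $\tau_{S,n}$ and $\tau_{S,n+1}$ are finite and positive. The function $M=M_{S,n}$ is real entire, belongs to $L^2(\mu)$, and satisfies*
$$M(z)\sim\tau_{S,n}\,z^nF_S(z),\qquad \hat M(z)\sim\frac{\tau_{S,n+1}}{z^{n+1}F_S(z)}. \tag{3.3}$$

*Proof.* Let $i-j\in\{n,n+1\}$. Let $x_k,y_l$ be complex numbers with $|y_l|\ge1$ and $|x_k-y_l|\ge\eta(|x_k|+|y_l|)$ for a fixed $\eta>0$. We claim that
$$|\Delta(x;y)|\le C^{j+1}\sqrt{j!}\,\prod_k(1+|x_k|)^n\prod_l|y_l|^{-n-1}. \tag{3.4}$$
Up to sign, $\Delta$ is the determinant of the Cauchy matrix $(1/(x_k-y_l))$, bordered by columns $(x_k^p)$, $0\le p<i-j$, or by rows $(y_l^p)$, $0\le p<j-i$. If $n\ge0$, column operations replace the Cauchy entries by $(x_k/y_l)^n/(x_k-y_l)$. If $n<0$, row operations replace them by $(y_l/x_k)^{-n-1}/(x_k-y_l)$ in the rows with $|x_k|\ge1$. After taking out the factors $(1+|x_k|)^n$ and $|y_l|^{-n-1}$, all entries are bounded. Hadamard's inequality gives (3.4).

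It follows that $\tau_{S,n}$ and $\tau_{S,n+1}$ are finite. They are positive because of the range of $n$. Next,
$$|R(z)\Delta(x;y)|=|\Delta(x,z;y)|,\qquad |\Delta(x;y)/R(z)|=|\Delta(x;y,z)|.$$
So (3.4) gives
$$[\,|R(z)|\,]_n\le C(1+|z|)^n,\qquad [\,|1/R(z)|\,]_{n+1}\le C|z|^{-n-1}. \tag{3.5}$$
The first estimate holds in $\Omega_S$. The second holds for $z\in S$ and for large $z\in\Omega$. In both, the majorant of the integrand depends on $z$ only through the displayed power. Since each $F_SR$ is entire, the maximum principle shows that (3.2) converges locally uniformly in $\mathbb C$. Dominated convergence gives the first relation in (3.3).

At $s\in S$ only the configurations with some $y_l=s$ contribute to $M(s)$. Removing this entry, we find
$$w(s)F_S'(s)M(s)=[1/R(s)]_{n+1}. \tag{3.6}$$
Now $M\in L^2(\mu)$ follows from (3.5) and (3.6).

Let $i-j=n+1$. Then $1/(F_SR)\to0$, because $\#S+n+1>0$. Expand this function by Lemma 2.1(i) and apply $[\,\cdot\,]_{n+1}$. By (3.6), the poles in $S$ contribute $\sum_{s\in S}w(s)M(s)/(z-s)$. If $x=(x',\xi)$, the residue at $\xi$ is $1/(F_S(\xi)R_{x',y}(\xi))$, and
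$$\Delta(x;y)^2\,d\rho(\xi)=\Delta(x';y)^2\,R_{x',y}(\xi)^2F_S(\xi)^2\,d\mu(\xi).$$
So the poles $x_k$ contribute $\int_{\mathbb R\setminus S}M(\xi)(z-\xi)^{-1}d\mu(\xi)$. The interchanges are justified by (3.5). Thus $F_S\hat M=[1/R]_{n+1}$, and dominated convergence gives the second relation in (3.3). ∎

**Lemma 3.2.** *Let $(S,n)$ and $(S',n')$ be admissible, and put $Q=z^{n-n'}F_S/F_{S'}$. If $S\triangle S'$ is infinite, then $Q$ or $1/Q$ grows fast in $\Omega$.*

*Proof.* The function $\phi=\log(|z|^{n-n'}N_S/N_{S'})$ is piecewise linear in $\log|z|$. Its slope increases by $1$ for each point of $S\setminus S'$ and decreases by $1$ for each point of $S'\setminus S$. By (3.1), $\phi$ is positive at large points of the first kind and negative at large points of the second kind. So $|\phi|$ is eventually convex, with slope tending to infinity. Now use (2.2). ∎

**Proposition 3.3.** *Equivalent admissible pairs give proportional functions, inequivalent ones give orthogonal functions, and*
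$$\|M_{S,n}\|^2=\tau_{S,n}\,\tau_{S,n+1}. \tag{3.7}$$
*Moreover, if $(S,n)$ is admissible and a real entire $f\in L^2(\mu)$ satisfies $f\sim\gamma z^nF_S$ and $\hat f=O(z^{-n-1}/F_S)$, then $f=\gamma M_{S,n}/\tau_{S,n}$.*

*Proof.* For inequivalent pairs, $Q$ or $1/Q$ tends to $0$. So orthogonality and (3.7) follow from (3.3) and Lemma 2.1(ii).

The difference $u=f-\gamma M_{S,n}/\tau_{S,n}$ is $o(z^nF_S)$. By the same lemma it is orthogonal to $f$ and to $M_{S,n}$, so $u=0$ in $L^2(\mu)$. Then $u\hat M_{S,n}=0$ by (2.3), so $u$ vanishes identically. The statement on equivalent pairs is a special case. ∎

A non-zero polynomial is an orthogonal polynomial exactly when it is orthogonal to all its difference quotients. The same property characterises the $M_{S,n}$. In particular, up to constant factors the system does not depend on $r_0$.

**Proposition 3.4.** *Let $f\in\mathcal G$ be real entire with $\|f\|=1$. Then $\Theta_{f,f}=0$ if and only if $f$ is a multiple of some $M_{S,n}$.*

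*Proof.* Sufficiency follows from (3.3) and Lemma 2.1(ii). Conversely, let $\Theta_{f,f}=0$, and put $G=F_T\hat f$ and $e_t=w(t)f(t)^2$. Then $fG=F_T\widehat{f^2}$ and $\sum e_t\le1$. We have $\widehat{f^2}\sim1/z$ in $\Omega$, and
$$\widehat{f^2}(z)=\frac{e_t}{z-t}+\frac{1+o(1)}z$$
uniformly on $\overline{D_t}$ as $|t|\to\infty$. By Rouché's theorem, the large zeros of $fG$ consist of one simple zero $z_t$ in each $D_t$, and $|z_t-t|\le Ce_t|t|$.

Let $S$ be the set of large $t$ with $f(z_t)=0$. By dominated convergence,
$$\prod_{t\in S}\frac{1-z/z_t}{1-z/t}=\prod_{t\in S}\frac t{z_t}\Bigl(1+\frac{t-z_t}{z-t}\Bigr)$$
has a non-zero limit as $z\to\infty$ in $\Omega_S$. The same argument applies to the zeros of $G$. From (2.4) and $fG\sim F_T/z$ we obtain $\gamma\ne0$ and $n\in\mathbb Z$ with
$$f\sim\gamma z^nF_S\ \text{ in }\Omega_S,\qquad G\sim\gamma^{-1}z^{-n-1}F_{T\setminus S}\ \text{ in }\Omega_{T\setminus S}.$$
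Evaluate the first relation on $T\setminus S$ and the second on $S$, using (2.2) and (2.5). For large $t$ this shows that $e_t$ is comparable to the term with index $t$ in (3.1). So (3.1) holds.

Since $f$ is entire and non-zero, $n\ge-\#S$. Suppose that $n\ge\#(\operatorname{supp}\mu\setminus S)$. Then $pF_S$ vanishes on $\operatorname{supp}\mu$ for some monic polynomial $p$ of degree $n$. But Lemma 2.1(ii) gives $\langle pF_S,f\rangle=\gamma^{-1}\ne0$. Hence $(S,n)$ is admissible, and Proposition 3.3 applies. ∎

## 4. Basis for $L^2(\mu)$

The pair $(T,n)$ is admissible exactly for $n$ in
$$I=\Bigl\{n\in\mathbb Z:\ n<\#K,\ \sum_{t\in T}\frac1{t^{2n}h_T(t)}<\infty\Bigr\}.$$
The *principal system* consists of the orthogonal polynomials $M_{\emptyset,n}$, $n\ge0$, and the functions $M_n=M_{T,n}$, $n\in I$. It is orthogonal, with squared norms (3.7). Let $\mathcal D$ be its orthogonal complement in $L^2(\mu)$, and put $d(\mu)=\dim\mathcal D$.

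For an integer $m\ge0$, an *$m$-splitting* of $\mu$ is a pair of sets $S\subseteq S'\subset T$, with $S$ and $T\setminus S'$ infinite, such that
$$\sum_{t\in S}\frac1{w(t)N_S(t)^2}+\sum_{t\in T\setminus S'}t^{2m}\,w(t)N_{S'}(t)^2<\infty. \tag{4.1}$$

**Theorem 4.1.** *Let $\mu$ be a lacunary measure.*

(i) *For every $m\ge0$, we have $d(\mu)>m$ if and only if $\mu$ has an $m$-splitting. In particular, the principal system is an orthogonal basis of $L^2(\mu)$ if and only if $\mu$ has no $0$-splitting.*

(ii) *If $0<d=d(\mu)<\infty$, there is a set $S$, with $S$ and $T\setminus S$ infinite, such that $M_{S,0},\dots,M_{S,d-1}$ is an orthogonal basis of $\mathcal D$.*

*Thus, whenever $d(\mu)<\infty$, the functions (3.2), one for each class of admissible pairs, form an orthogonal basis of $L^2(\mu)$.*

It follows that $d(\mu)$ does not depend on $\mu|_K$, and does not change if $w$ is replaced by a comparable weight.

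*Proof.* **Step 1: the lower bound.** Let $S\subseteq S'$ be an $m$-splitting. Choose distinct $y_0,\dots,y_m\in T\setminus S'$ and put $E_i=F_{S\cup\{y_i\}}$. Let $g_i=1/(wE_i')$ on $S\cup\{y_i\}$ and $g_i=0$ elsewhere. Then $g_i\in L^2(\mu)$ by (2.2) and (4.1). Lemma 2.1 gives first $\hat g_i=1/E_i$ and then $g_i\perp\mathcal P$.

For a polynomial $p$ of degree at most $m$, the function $f=pF_{S'}$ is in $L^2(\mu)$. Since $T\setminus S'$ is infinite, Lemma 2.1(ii) gives $f\perp M_n$ for all $n\in I$. So $f\in\overline{\mathcal P}\oplus\mathcal D$. But $\langle f,g_i\rangle=p(y_i)F_{S'}(y_i)/E_i'(y_i)$, so $f\in\overline{\mathcal P}$ only if $p=0$. Hence $d(\mu)>m$.

From now on we assume:

$(*)$ there is an $m$ for which $\mu$ has no $m$-splitting.

We show that $d=d(\mu)$ is then finite, and that the conclusion of (ii) holds if $d>0$. This proves (ii), since $d<\infty$ implies $(*)$ by Step 1. It also completes (i), since admissibility of $(S,0)$ and $(S,d-1)$ makes $S\subseteq S$ an $m$-splitting for all $m<d$.

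**Step 2: a consequence of $(*)$.** Let $S\subseteq S'$ with $S$ and $T\setminus S'$ infinite. Let $Y,Y'$ be sequences in $\mathbb C\setminus\{0\}$ without finite accumulation points. Suppose that for large $t$
$$h_S(t)\ge|t|^{-C}N_Y(t)^2\quad(t\in S),\qquad h_{S'}(t)\le|t|^CN_{Y'}(t)^{-2}\quad(t\in T\setminus S'). \tag{4.2}$$
Then $S'\setminus S$, $Y$ and $Y'$ are all finite.

Indeed, otherwise we obtain an $m$-splitting for any $m$ by moving sufficiently many, but finitely many, points. If $S'\setminus S$ is infinite, add some of its points to $S$ and remove others from $S'$. If $Y$ is infinite, remove points of $S$ from both sets. If $Y'$ is infinite, add points of $T\setminus S'$ to both sets.

For $0\ne g\in\mathcal D$, apply Lemma 2.2 to the small function $G=F_T\hat g$, and put $S=T\setminus Z$. This set is infinite. By (2.5) and $w(t)g(t)^2\le\|g\|^2$ we have $|G(t)|^2\le CN_Z(t)^2h_S(t)$. So these $S$ and $Y$ satisfy the first inequality in (4.2).

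**Step 3: if $h_T$ does not grow fast on $T$, then $\mathcal D=0$.** In this case $h_T(t)\le|t|^C$ on an infinite set $E\subseteq T$. Suppose that $0\neq g\in\mathcal D$, and take $G,Z,Y,S$ as above.

If $Z$ is infinite, then $h_T=h_SN_Z^2$ grows fast on $S$. So $Y'=E\setminus S$ is infinite. With $S'=T\setminus Y'$ we have (4.2), contradicting Step 2.

So $Z$ is finite, and the first inequality in (4.2), applied on $E$, shows that $Y$ is finite. Hence $G$ is meromorphic at $\infty$, say $G\sim\gamma z^{-n-1}$ with $\gamma\ne0$. By (2.5), $w(t)g(t)^2\asymp t^{-2n}/h_T(t)$ for large $t$. Also $n<\#K$, by the last argument in the proof of Proposition 3.4. So $n\in I$, and $\langle M_n,g\rangle=\gamma\tau_{T,n}\ne0$. This contradicts $g\in\mathcal D$.

We may therefore assume that $h_T$ grows fast, so that $I=\{n\in\mathbb Z:n<\#K\}$.

**Step 4: a space of entire functions.** For $n<0$ let $H_n$ consist of the real entire $f\in L^2(\mu)$ with $f=o(z^nF_T)$. The Cauchy–Schwarz inequality gives $\sum_t|t^{-n-1}f(t)/F_T'(t)|\le C\|f\|$. By Lemma 2.1(i),
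$$\frac{f(z)}{z^nF_T(z)}=\sum_{t\in T}\frac{t^{-n}f(t)}{F_T'(t)(z-t)}. \tag{4.3}$$
For any $f\in L^2(\mu)$ the right-hand side is bounded by $C\|f\|$ in $\Omega$ and tends to $0$. So norm convergence in $H_n$ implies locally uniform convergence, (4.3) passes to the limit, and $H_n$ is a closed subspace of $L^2(\mu)$. By Lemma 2.1(ii), $H_n\perp M_k$ for $k\ge n$.

Consider the functions $f=pF_T$, where $p$ is a polynomial of degree less than $\#K$, and $f=F_T/(z-t)$, where $t\in T$. Those of the first kind are dense in $L^2(\mu|_K)$, so both kinds together span a dense subspace of $L^2(\mu)$. Each such $f$ is $o(z^{k+1}F_T)$ for some $k\in I$ with $k\ge n$. Lemma 2.1(ii) with $g=M_k$ then shows that $f/(z^kF_T)$ has a limit. Subtracting a multiple of $M_k$ leaves a function that is $o(z^kF_T)$. Repeating this, we arrive in $H_n$.

Therefore $H_n=\{M_k:k\in I,\ k\ge n\}^\perp$, and
$$\mathcal H:=\bigcap_{n<0}H_n=\overline{\mathcal P}\oplus\mathcal D.$$
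The non-zero elements of $\mathcal H$ are exactly the small real entire functions in $L^2(\mu)$.

**Step 5: $\Theta_{f,g}$ is a polynomial for $f,g\in\mathcal D$.** Let $f,g\ne0$. Take $S,Y$ for $g$ as in Step 2, and let $S',Y'$ be the set and the sequence that Lemma 2.2 assigns to $f$. Then $T\setminus S'$ is infinite, and $w(t)f(t)^2\le\|f\|^2$ gives the second inequality in (4.2).

Put $\Lambda=N_YN_{Y'}N_{S'}/N_S$, which depends only on $|z|$. By (2.3) and Lemma 2.2,
$$|\Theta_{f,g}(z)|\le1+|z|^C\Lambda(z)$$
for large $z\in\Omega$. The maximum principle extends this to all large $z$.

Suppose that $\Theta_{f,g}$ is transcendental. Then $\Lambda$ grows fast. For large $t\in S\setminus S'$, the two inequalities in (4.2) give $\Lambda(t)\le|t|^C$. So $S\setminus S'$ is finite, and we may remove it from $S$ at the cost of changing $C$. By Step 2, $S'\setminus S$, $Y$ and $Y'$ are finite. Then $\Lambda$ is polynomially bounded, a contradiction.

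**Step 6: the structure of $\mathcal D$.** By Step 4, the operator $f\mapsto(f(z)-f(0))/z$ is bounded on $\mathcal H$. It preserves $\overline{\mathcal P}$. Let $B$ be its compression to $\mathcal D$. Taking Taylor coefficients in (2.3) gives
$$\Theta_{f,g}(z)=\sum_{k\ge0}\langle B^{k+1}f,g\rangle z^k\qquad(f,g\in\mathcal D). \tag{4.4}$$
By Step 5, the closed sets $\{(f,g):\langle B^kf,g\rangle=0\}$, $k\ge1$, cover $\mathcal D\times\mathcal D$. By Baire's theorem one of them has an interior point, and so $B^k=0$ for some $k$.

Thus $\mathcal D$ is the orthogonal sum of finitely many spaces $\mathcal D_j=\ker B^j\ominus\ker B^{j-1}$. For $f\in\mathcal D_j$, formula (4.4) gives $\Theta_{f,f}=0$. By Proposition 3.4, $f$ is a multiple of one of the functions (3.2). Any two of these are proportional or orthogonal, so $\dim\mathcal D_j\le1$. Hence $d<\infty$, and $\mathcal D_j=\mathbb Rf_j$ with $f_j=M_{S_j,n_j}$ for $1\le j\le d$.

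Let $d>0$. Since $f_1$ is orthogonal to the principal system, $S_1$ is neither finite nor cofinite. Passing to an equivalent pair, we may write $f_1=M_{S,0}$. For $j\ge2$, the vector $B^{j-1}f_j$ is a non-zero multiple of $f_1$, so $\Theta_{f_j,f_1}$ has degree $j-2$. By (2.3) and (3.3), $f_j\sim\gamma_jz^{j-1}F_S$ with $\gamma_j\neq0$. Lemma 3.2 now shows that $(S_j,n_j)$ is equivalent to $(S,j-1)$. ∎

Parseval's identity gives the dual orthogonality relations.

**Corollary 4.2.** *If $d(\mu)<\infty$ and $x,y$ are mass points of $\mu$, then*
$$\sum_{(S,n)}\frac{M_{S,n}(x)M_{S,n}(y)}{\tau_{S,n}\,\tau_{S,n+1}}=\frac{\delta_{x,y}}{\mu(\{x\})},$$
*where the sum contains one admissible pair from each class.*

## 5. Regular and irregular weights

Either of two convexity conditions excludes splittings.

**Proposition 5.1.** *Let $V$ be convex on $\mathbb R$, and suppose that one of*
$$\log w(t)=-V(\log|t|)+e(t),\qquad \log h_T(t)=V(\log|t|)+e(t)$$
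*holds for all $t\in T$. If $e$ is bounded, then $d(\mu)=0$. If $e(t)=O(\log|t|)$, then $d(\mu)<\infty$.*

*Proof.* Given a $2l$-splitting, add $l$ points of $T\setminus S'$ to both sets. Then $\sum_St^{2l}/h_S$ and $\sum_{T\setminus S'}t^{2l}h_{S'}$ converge. If $|e(t)|\le2l\log|t|+C$, this is a $0$-splitting for the weight $w\exp(-e)$. So it suffices to exclude a $0$-splitting $S\subseteq S'$ when $e=0$.

Choose $r$ such that, for $|t|>r$, we have $h_S>1$ on $S$ and $h_{S'}<1$ off $S'$. Define $U\subseteq T$ to agree with $S$ for $|t|\le r$, and by the rule
$$t\in U\iff h_U(t)\ge1\qquad(|t|>r).$$
This is a recursion, since $h_U(t)$ involves only the points of $U$ of smaller modulus. As $h_U$ increases with $U$, induction gives $S\subseteq U\subseteq S'$. So $U$ is neither finite nor cofinite.

In the first case, $\log h_U$ is concave in $\log|t|$ between consecutive moduli of points of $U$. Hence $h_U\ge1$ at all large $t$, and $U$ is cofinite. In the second case, $\log h_U=V-2\log N_{T\setminus U}$ is convex between consecutive moduli of points of $T\setminus U$. Hence $h_U<1$ at all large $t$, and $U$ is finite. Both are contradictions. ∎

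For the rest of this section let $T=\{t_k:k\ge k_0\}$, where $t_k=cq^{-k}$ and $k_0\ge1$. Put
$$\beta_k=\frac{w(t_{k-1})w(t_{k+1})}{w(t_k)^2}.$$

**Corollary 5.2.** *The principal system is an orthogonal basis if $\beta_k\le1$ for all large $k$, or if $\beta_k\ge q^2$ for all large $k$. One of these conditions holds whenever $\beta_k$ has a limit in $[0,\infty]$, in particular if $w$ is semiclassical, that is, if $w(qx)/w(x)$ is rational.*

*For every $\varepsilon>0$ there is a weight with finite moments such that $q^{2+\varepsilon}\le\beta_k\le q^{-\varepsilon}$ and the principal system is incomplete.*

*Proof.* The second difference of $k\mapsto\log N_S(t_k)$ is $\log(1/q)$ if $t_k\in S$, and $0$ otherwise. So the first part follows from Proposition 5.1.

For the second part put $a_m=\frac12+\binom m2$ and
$$\phi(x)=(-1)^m\frac\varepsilon3(x-a_m)(a_{m+1}-x)\qquad(a_m\le x\le a_{m+1},\ m\ge1).$$
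We have $|\phi''|=2\varepsilon/3$ inside these intervals, and $\phi'$ has jumps of size $\varepsilon/3$ at their ends. So the second differences of $\phi$ at the integers are at most $\varepsilon$ in modulus. Also $\phi(k)=O(k)$, and $|\phi(k)|\ge\varepsilon m/12$ at the $m$ integers of the $m$-th interval.

Take $S=\{t_k:\phi(k)>0\}$ and $w(t_k)=q^{-\phi(k)}/N_S(t_k)^2$. This weight has finite moments and satisfies the bounds on $\beta_k$. Since $\sum q^{|\phi(k)|}<\infty$, the pair $S\subseteq S$ is a $0$-splitting. ∎

One might hope that the last assertion of Theorem 4.1 holds without any condition. It does not.

**Proposition 5.3.** *There is a weight on $cq^{\mathbb Z}$ with finite moments for which the polynomials are not dense, although every $M_{S,n}$ is a polynomial.*

*Proof.* The masses outside $T$ may be any positive summable sequence. Let $S=\{t_k\in T:k\equiv0\}$ and $S'=\{t_k\in T:k\not\equiv2\}$, with congruences modulo $3$, and put $v(t)=t/N_S(t)^2$. Set $w=v$ on $S$ and $w(t)=1/(tN_{S'}(t)^2)$ on $T\setminus S'$. For any choice of $0<w\le v$ on $S'\setminus S$, the moments are finite and $S\subseteq S'$ is a $0$-splitting. So the polynomials are not dense.

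There are countably many triples $\sigma=(r,E,n)$ with $r\in\mathbb N$, $E\subseteq T\cap[0,r]$ and $n\in\mathbb Z$. Label the points of $S'\setminus S$ by triples, using each triple infinitely often. By recursion on $t$ we define sets $U_\sigma\subseteq T$ and the remaining masses. We let $U_\sigma\cap[0,r]=E$, and for $t>r$ we put $t$ in $U_\sigma$ if and only if $t^{2n}h_{U_\sigma}(t)\ge1$. At a point with label $\sigma$ we set
$$w(t)=\min\bigl(v(t),\ t^{-2n}N_{U_\sigma}(t)^{-2}\bigr).$$

Suppose that $(U,n)$ is admissible and $U$ is infinite. By (3.1), $U=U_\sigma$ for some $\sigma=(r,E,n)$. Since $w\le v$ on $T$, the function $\log(t^{2n}v(t)N_U(t)^2)$ is non-negative at the large points of $U$. It is concave in $\log t$ between consecutive ones, so it is non-negative at all large $t$. Hence $t^{2n}h_U(t)=1$ at all large points with label $\sigma$, contradicting (3.1). ∎

## 6. Orthogonality measures for the $q$-Laguerre polynomials

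Put $a=q^{\alpha+1}$ and $\mu_0=\mu^{(\alpha;c)}$, with weight $w_0$. Let $T=\{t_k:k\ge k_0\}$ with $k_0$ large. From $w_0(qx)=a(1+x)w_0(x)$ we get the masses and the moments:
$$w_0(t_k)=\frac{(ac)^{-k}q^{\binom{k+1}2}}{(-c;q)_\infty(-q/c;q)_k},\qquad s_k=s_0\,(a;q)_k\,a^{-k}q^{-\binom k2}. \tag{6.1}$$
If $A(z)=(bz;q)_\infty$ and $t=q^{-l}/b$ with $l\ge0$, then
$$tA'(t)=(-1)^{l+1}q^{-\binom{l+1}2}(q;q)_l(q;q)_\infty. \tag{6.2}$$
Applying this to $F_T$ we find
$$w_0(t_k)F_T'(t_k)=(-ac)^{-k}\psi(t_k), \tag{6.3}$$
where $\psi\not\equiv0$ is meromorphic at $\infty$. So $h_T$ grows fast and $I=\mathbb Z$. Since $\beta_k=(1+t_k)/(1+t_{k+1})<1$, Corollary 5.2 shows that the principal system is an orthogonal basis of $L^2(\mu_0)$.

To see that it is the basis of [10], take $b=q^{p+1}/c$, $A(z)=(bz;q)_\infty$ and
$$f(z)=(q,-ac;q)_\infty M_p^{(\alpha;c)}(z;q)=\sum_{j\ge0}\frac{(-z;q)_j(bzq^j;q)_\infty}{(q;q)_j}(-a)^jq^{\binom j2}.$$
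Dominated convergence gives $f\sim(-a/b;q)_\infty A$. At $t=q^{-l}/b$ the series starts at $j=l+1$, and the ratios of consecutive terms are $O(q^l)$. With (6.2) this gives
$$tA'(t)w_0(t)f(t)\to\gamma=\frac{a^{-p}(q;q)_\infty^2}{(-q/b;q)_\infty}\qquad(l\to\infty).$$
In particular $f\in L^2(\mu_0)$. The generating function argument of [10, §5] shows that $f\perp\mathcal P$. So $A\hat f$ is small, and Lemma 2.2 gives $A\hat f\sim\gamma/z$. By Proposition 3.3, $f$ is a multiple of $M_{k_0-p-1}$. Lemma 2.1(ii) gives
$$\|f\|^2=q^{-p(\alpha+1)}(q;q)_\infty^2\,\frac{(-cq^{\alpha-p};q)_\infty}{(-cq^{-p};q)_\infty}.$$
Thus [10, Thm. 4.1] is the case $\mu=\mu_0$ of Theorem 4.1.

**Theorem 6.1.** *Let $\alpha>-1$ and $c>0$. Let $\mu$ be any orthogonality measure for the polynomials $L_n^{(\alpha)}(\cdot;q)$ whose support, outside a bounded set, lies in $cq^{\mathbb Z}$. Then $d(\mu)<\infty$, so the functions (3.2) give an orthogonal basis of $L^2(\mu)$ containing the $q$-Laguerre polynomials.*

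*Moreover, $d(\mu)=0$ for all such $\mu$ if and only if $cq^\alpha\notin q^{\mathbb Z}$.*

*Proof.* Normalise $\mu$ to have the moments $s_k$. Its support is then unbounded, so $\mu$ is lacunary. By (6.1), for large $k$,
$$w(t_k)t_k^k\le\int|x|^kd\mu\le s_k+2s_0r_0^k\le Cw_0(t_k)t_k^k.$$
So $w/w_0$ is bounded on $T$.

Apply §2 to the lacunary measure $\mu+\mu_0$. The function
$$G(z)=F_T(z)\int\frac{d(\mu-\mu_0)(x)}{z-x}$$
is zero or small. By (6.3), its values $G(t)=F_T'(t)(w(t)-w_0(t))$ are polynomially bounded on $T$. By Lemma 2.2, $G$ is meromorphic at $\infty$. Hence for large $k$
$$\frac{w(t_k)}{w_0(t_k)}=1+(-ac)^k\chi(t_k), \tag{6.4}$$
where $\chi=G/\psi$ is meromorphic at $\infty$.

Let $ac\notin q^{\mathbb Z}$. If $\chi\not\equiv0$, the last term of (6.4) is comparable in modulus to $\lambda^k$ for some $\lambda\ne1$. It is bounded, so $\lambda<1$. Thus $w/w_0\to1$, and Proposition 5.1 gives $d(\mu)=0$.

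Let $ac\in q^{\mathbb Z}$. For each parity of $k$, the right-hand side of (6.4) is a function of $t_k$ that is meromorphic at $\infty$. So it eventually vanishes or is comparable to a power of $t_k$. Hence $\log w=\log w_0+O(\log t)$ at the large mass points of $\mu$, and Proposition 5.1 gives $d(\mu)<\infty$.

It remains to find a measure with $d(\mu)>0$ in this case. We may take $c=q^{-\alpha}$. We use the multiplicative convolution of the little $q$-Laguerre weight with a discrete log-normal weight on every other lattice point, cf. [3]:
$$w(t_k)=\sum_{j\ge0,\ k+j\text{ odd}}\frac{a^j}{(q;q)_j}\,q^{\binom{k+j}2}\qquad(k\in\mathbb Z).$$
The sum $\theta$ of $q^{\binom l2}$ over odd $l$ equals the sum over even $l$, by the substitution $l\mapsto1-l$. Therefore
$$\sum_kw(t_k)t_k^m=\sum_{j\ge0}\frac{(aq^m)^j}{(q;q)_j}\sum_{l\text{ odd}}q^{\binom l2-(\alpha+l)m}=\frac{\theta\,(a;q)_m}{(a;q)_\infty}\,a^{-m}q^{-\binom m2}.$$
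By (6.1) this is an orthogonality measure for the $q$-Laguerre polynomials.

As $k\to\infty$, we have $w(t_k)\asymp q^{k(k-1)/2}$ for odd $k$ and $w(t_k)\asymp q^{k(k+1)/2}$ for even $k$. Let $S=\{t_k\in T:k\text{ odd}\}$, and let $n$ be the number of positive odd integers less than $k_0$. Then $t_k^nN_S(t_k)\asymp q^{-k^2/4}$. So the term with index $t_k$ in (3.1) is comparable to $q^{k/2}$ for both parities. The pair $(S,n)$ is admissible, and $M_{S,n}$ is a non-zero element of $\mathcal D$. ∎
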